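\documentclass[11pt,english]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{The remainder in an optimal packing of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $H$ be an induced subgraph of a hypercube, with order not a power of $2$. We prove that a largest packing of $Q_n$ by induced copies of $H$ misses $\Theta(n^t)$ vertices, for an explicit integer $t = t(H)$, and that the ratio to $n^t$ converges along residue classes of $n$. For the grid $(P_3)^k$ we have $t = \lfloor (k-1)/2 \rfloor$, and for $k \ge 3$ we also find the leading constant. This closes the gap between the bounds of Gruslys and Letzter and answers one of their questions.
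\end{abstract}

\section{Introduction} \label{sec:intro}

An \emph{$H$-packing} of a graph $G$ is a family of pairwise vertex-disjoint copies of $H$ in $G$. In this paper the copies are always induced. The \emph{remainder} of a packing is the set of vertices that it does not cover, and the packing is \emph{perfect} if its remainder is empty. We study packings of the hypercube $Q_n$, and we write $u(n,H)$ for the smallest size of the remainder of an $H$-packing of $Q_n$.

Suppose that $H$ is an induced subgraph of some hypercube. Answering a question of Offner, Gruslys \cite{Gruslys} proved that if $|H|$ is a power of $2$ then $u(n,H) = 0$ for large $n$. He used a method for partitioning product spaces that was developed by Gruslys, Leader and Tan \cite{GLTan} and by Gruslys, Leader and Tomon \cite{GLTomon}. Bonamy, Morrison and Scott \cite{BMS} extended his theorem to powers of even cycles, and showed that it fails for powers of some odd cycles. For graphs of arbitrary order, Gruslys and Letzter proved the following.

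\begin{thm}[Gruslys and Letzter \cite{GL}] \label{thm:GL}
For every induced subgraph $H$ of a hypercube there is a constant $c$ such that $u(n,H) = O(n^c)$.
\end{thm}

When the Boolean lattice is packed with copies of a poset that has a greatest and a least element, a bounded remainder is always possible, by a theorem of Tomon \cite{Tomon}. Graphs behave differently: it is shown in \cite{GL} that $u(n,(P_3)^3) \ge \log n$, where $P_l$ is the path with $l$ vertices. Gruslys and Letzter posed the problem of closing the gap between their logarithmic and polynomial bounds. They also asked whether $u(n,(P_3)^k) = o(n^{k-1})$, and suggested that the answer is negative. We know of no later improvement to either bound.

We determine the order of $u(n,H)$ for every $H$. Suppose that $|H|$ is not a power of $2$. The \emph{strength} $s(H)$ is the largest integer $s \ge 0$ for which some odd prime $p$ has the following property:
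\begin{quote}
in every hypercube, every induced copy of $H$ meets every subcube of co-dimension at most $s$ in a multiple of $p$ vertices.
\end{quote}
Splitting a copy $s$ times along a coordinate, and keeping the smaller non-empty part each time, shows that $3 \cdot 2^s \le |H|$. So the strength is finite.

\begin{thm} \label{thm:main}
Let $H$ be an induced subgraph of a hypercube, with $|H|$ not a power of $2$, and let $t = \lfloor s(H)/2 \rfloor$. Then
\[
u(n,H) = \Theta(n^t).
\]
Moreover, $u(n,H)/n^t$ converges as $n \to \infty$ along any residue class modulo $\varphi(|H|)$, where $\varphi$ is Euler's function.
\end{thm}

If $l$ is not a power of $2$ then $(P_l)^k$ has strength $k-1$. Thus $u(n,(P_3)^k) = \Theta(n^{\lfloor (k-1)/2 \rfloor})$, and the question of Gruslys and Letzter has a positive answer for all $k \ge 2$. For grids of odd side length we find the asymptotic value.

\begin{thm} \label{thm:grids}
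Let $l \ge 3$ be odd and let $t \ge 1$. Then
\[
u\big(n,(P_l)^{2t+1}\big) = (1+o(1))\frac{n^t}{t!}
\qquad \text{and} \qquad
u\big(n,(P_l)^{2t+2}\big) = (2+o(1))\frac{n^t}{t!}.
\]
Furthermore, $u(n,(P_l)^3) = n + O(1)$ and $u(n,(P_l)^4) = 2n + O(1)$.
\end{thm}

The residue classes in Theorem~\ref{thm:main} are needed when $t=0$, since $u(n,H) \equiv 2^n \pmod{|H|}$. In view of Theorem~\ref{thm:grids}, one might expect that they can be dispensed with when $t \ge 1$. This is false.

\begin{prop} \label{prop:parity}
Let $H = (P_3)^4 \times Q_3$. Then $u(n,H) \le 2n+2$ for infinitely many odd $n$, whereas $u(n,H) \ge 9n/4$ for all even $n \ge 4$.
\end{prop}

All of our upper bounds come from the next theorem, which says that divisibility is the only obstacle to a sparse set being a remainder. For $U \subseteq Q_n$, let $\deg U$ be the largest number of neighbours that a vertex of $Q_n$ has in $U$.

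\begin{thm} \label{thm:criterion}
Let $H$ be an induced subgraph of a hypercube and let $C > 0$. There is $\eps > 0$ such that the following holds for large $n$. If $U \subseteq Q_n$ satisfies $|U| \le n^C$ and $\deg U \le \eps n$, then $Q_n \setminus U$ has a perfect $H$-packing if and only if its indicator function is an integer combination of indicator functions of induced copies of $H$ in $Q_n$.
\end{thm}

\subsection{Notation}

The graph $H$ is fixed throughout, and $h = |H|$. We may assume that $h \ge 2$. Products of graphs are Cartesian. We identify $Q_n$ with $\F_2^n$ and write $|x|$ for the weight of a vertex $x$. A \emph{tile} is the vertex set of an induced copy of $H$ in a hypercube. We fix a tile $X \subseteq Q_d$ with $0 \in X$, where $d$ is sufficiently large in terms of $H$.

Let $R_n$ be the ring of functions $Q_n \to \Z$, with convolution as the product. A set is identified with its indicator function, and $\delta_x$ is the indicator function of $\{x\}$. Thus $\delta_x \delta_y = \delta_{x+y}$ and $\delta_0 = 1$. Let $\|f\| = \sum_x |f(x)|$. The integer combinations of tiles form an ideal of $R_n$, which we denote by $L_n$. The divisibility condition in Theorem~\ref{thm:criterion} then reads $Q_n - U \in L_n$. For $D \subseteq [n]$, let $\omega_D = \prod_{i \in D}(1+\delta_{e_i})$ be the subcube spanned by the directions in $D$.

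For $S \subseteq [n]$, let $\chi_S(x) = (-1)^{\sum_{i \in S} x_i}$ and $\wh f(S) = \sum_x f(x)\chi_S(x)$. We have
\begin{equation} \label{eq:fourier}
\wh{fg}(S) = \wh f(S)\,\wh g(S), \qquad f \chi_S = \wh f(S)\chi_S, \qquad 2^n f = \sum_S \wh f(S) \chi_S.
\end{equation}
Modulo an odd prime $p$, the functions $\chi_S$ with $|S| \le s$ span the same space as the subcubes of co-dimension at most $s$. So the property in the definition of the strength holds exactly when $p \mid \wh T(S)$ for all tiles $T$ and all $|S| \le s$.

\subsection{Structure of the paper}

Section~\ref{sec:overview} outlines the proofs and reduces Theorem~\ref{thm:main} to two statements. We prove Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}, and we use it in Section~\ref{sec:upper} to obtain the upper bounds. Section~\ref{sec:lower} contains the lower bounds and the proof of Proposition~\ref{prop:parity}. Some open problems are collected in Section~\ref{sec:conclusion}.

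\section{Overview of the proofs} \label{sec:overview}

\subsection{Prescribing the remainder}

To prove Theorem~\ref{thm:criterion} we start from a packing, obtained from Theorem~\ref{thm:GL}, whose remainder has polynomial size and contains $U$. The set $E$ of vertices that still have to be covered lies in $L_n$, and we show that it is a signed sum of polynomially many tiles. These tiles may overlap heavily. By pushing them in random directions, we rewrite the sum so that the positive tiles are pairwise disjoint, and the negative tiles are pairwise disjoint and well spread. Local switches then insert the negative tiles into the packing, and we exchange them for the positive ones.

Passing from an integral solution to a genuine one is a strategy familiar from Keevash's work on designs \cite{Keevash}, and our gadgets play a role similar to that of the transformers of Barber, K\"uhn, Lo and Osthus \cite{BKLO}.

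\subsection{Finding a small remainder}

Roughly speaking, $Q_n - U \in L_n$ means that $U$ is an orthogonal array of strength $s(H)$ modulo the odd part of $h$. We enlarge such an array by replacing every coordinate with a block of coordinates and placing a modular Hadamard matrix on each block. The result is sparse, and it satisfies the divisibility condition after a small correction. This leads to the following inequality, and a similar construction gives the upper bounds in Theorem~\ref{thm:grids}.

\begin{thm} \label{thm:blowup}
Let $H$ and $t$ be as in Theorem~\ref{thm:main}. There is $K = K(H)$ such that, for all large $n$,
\[
\limsup_{\substack{N \to \infty \\ N \equiv n \ (\mathrm{mod}\ \varphi(h))}} \frac{u(N,H)}{N^t} \le \frac{u(n,H)}{n^t} + \frac{K}{n}.
\]
\end{thm}

\subsection{The lower bound}

The proof of Rao's bound \cite{Rao} for orthogonal arrays also works modulo an odd prime, and it yields the following.

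\begin{thm} \label{thm:lower}
Let $H$ and $t$ be as in Theorem~\ref{thm:main}. Then $u(n,H) \ge \sum_{i \le t} \binom{n}{i}$. If $s(H)$ is odd, then $u(n,H) \ge 2\sum_{i \le t} \binom{n-1}{i}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the sequence $u(n,H)/n^t$ along one residue class modulo $\varphi(h)$. By Theorem~\ref{thm:blowup} its upper limit is finite. Letting $n \to \infty$ in the same theorem shows that the upper limit is at most the lower limit. Hence the sequence converges, and by Theorem~\ref{thm:lower} the limit is at least $1/t!$.
\end{proof}

\section{Packings with a prescribed remainder} \label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. We first bound the number of tiles needed to express an element of $L_n$, and then prepare the initial packing.

\subsection{Short sums of tiles}

A \emph{stretching} is a map $\pi : Q_k \to Q_n$ of the form $\pi(x) = z + \sum_i x_i v_i$, where $v_1, \dots, v_k$ have odd weights and pairwise disjoint supports. It is an \emph{embedding} if all the $v_i$ have weight $1$. We extend $\pi$ to a linear map $R_k \to R_n$ by $\pi(\delta_x) = \delta_{\pi(x)}$. Embeddings take tiles to tiles. The next lemma uses the idea of subtracting two copies that share a half, which appears in \cite{Gruslys}.

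\begin{lem} \label{lem:stretch}
Let $\pi$ be a stretching as above and let $f \in R_k$. Then $\pi(f)$ is a sum of $\prod_i |v_i|$ terms $\pm\psi(f)$, where each $\psi$ is an embedding. In particular, $\pi(L_k) \subseteq L_n$.
\end{lem}

\begin{proof}
Suppose that $|v_i| \ge 3$. Write $v_i = a+b+c$, where $|a| = |b| = 1$ and $|c| = |v_i|-2$, and let $\pi_v$ be the stretching in which $v_i$ is replaced by $v$. Then
\[
\pi(f) = \pi_c(f) + \delta_{a+c}\,\pi_b(f) - \delta_{a+c}\,\pi_a(f),
\]
as is seen by taking $f = \delta_x$ with $x_i = 0$ or $x_i = 1$. Translates of stretchings are stretchings, so the lemma follows by induction on $\sum_i |v_i|$.
\end{proof}

For $f \in L_n$, let $\cost(f)$ be the least number of terms $\pm T$, with $T$ a tile and repetitions allowed, whose sum is $f$.

\begin{lem} \label{lem:cost}
There is $c = c(H)$ such that, for large $n$, every $f \in L_n$ has $\cost(f) \le n^c\|f\|$.
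\end{lem}

\begin{proof}
Implied constants depend only on $H$. Let $B$ be the set of vertices of weight less than $d$.

\emph{Step 1: moving into $B$.} Let $x \notin B$, and let $w$ be the largest odd integer that is at most $|x|/d$, so that $w \ge |x|/(3d)$. Choose $v_1, \dots, v_d$ of weight $w$, with disjoint supports contained in that of $x$. The image of $X$ under the stretching $y \mapsto x + \sum y_i v_i$ has cost at most $n^d$, by Lemma~\ref{lem:stretch}. It consists of $x$ and $h-1$ vertices of weight at most $(1-1/(3d))|x|$. Subtract it from $\delta_x$, and repeat with every resulting term that lies outside $B$. The process ends after $O(\log n)$ rounds, having used $h^{O(\log n)} = n^{O(1)}$ stretchings. Extending linearly, we obtain a linear map $\rho : R_n \to \Z^B$ such that, for all $f \in R_n$,
\begin{equation} \label{eq:rho}
f - \rho(f) \in L_n, \qquad \cost(f-\rho(f)) \le n^{O(1)}\|f\|, \qquad \|\rho(f)\| \le n^{O(1)}\|f\|.
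\end{equation}

\emph{Step 2: there is an integer $M = M(H) \ge 2$ such that $\cost(Mg) = O(\|g\|)$ for all $g \in L_n$ supported on $B$.} The subcubes $\omega_D$ form a $\Z$-basis of $R_n$. Let $b$ be the least size of a set $D'$ such that $\omega_{D'}$ has a non-zero coefficient in some tile $X'$ of some hypercube. As $d$ is large, we may take $X' \subseteq Q_d$.

Let $D \subseteq [2d]$ have size $b$. If $S \subseteq [2d]$ and $\wh{\omega_D}(S) \ne 0$, that is, if $S \cap D = \emptyset$, then some tile $T \subseteq Q_{2d}$ has $\wh T(S) \neq 0$. Indeed, if $|S| \le d$, place $X$ on coordinates outside $S$. Otherwise, place $X'$ so that $D'$ goes to $D$ and its other coordinates go into $S$. By the minimality of $b$, only the term $\omega_D$ then contributes to $\wh T(S)$. It follows from \eqref{eq:fourier} that $M\omega_D \in L_{2d}$ for some $M \ge 2$. Hence $M$ times any $b$-dimensional subcube of $Q_n$ has cost $O(1)$.

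Now expand $g$ in the basis $(\omega_D)$. The absolute values of the coefficients sum to at most $2^d\|g\|$, and only sets with $b \le |D| < d$ occur. Each such $\omega_D$ is a disjoint union of at most $2^d$ subcubes of dimension $b$. This completes Step 2.

\emph{Step 3: removing the factor $M$.} The group $G = \rho(L_n)$ is contained in $L_n$, has rank at most $|B|$, and is generated by the images of the tiles. So $G/MG$ has order at most $M^{|B|}$, and it is generated by the images of at most $|B|\log_2 M$ tiles. Given a non-zero $f \in L_n$, we can therefore find a sum $f'$ of at most $M|B|\log_2 M = n^{O(1)}$ tiles such that $\rho(f-f') = Mg$ with $g \in G$. Then
\[
f = f' + \big((f-f') - \rho(f-f')\big) + Mg,
\]
and by \eqref{eq:rho} and Step 2 each of the three terms has cost at most $n^{O(1)}\|f\|$.
\end{proof}

\subsection{The initial packing}

The following lemma is the only place where we use Theorem~\ref{thm:GL}.

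\begin{lem} \label{lem:initial}
There is $c = c(H)$ such that the following holds for every $C$ and all large $n$. If $U \subseteq Q_n$ and $|U| \le n^C$, then some $H$-packing of $Q_n$ has a remainder $W \supseteq U$ with $|W| \le h|U| + n^c$ and $\deg W \le h\deg U + 4\sqrt n$.
\end{lem}

\begin{proof}
Let $\ell = \lceil \sqrt n\, \rceil$ and write $Q_n = Q_\ell \times Q_\ell \times Q_{n-2\ell}$. By Theorem~\ref{thm:GL} there are packings $\cP_1$ of $Q_\ell$ and $\cP_2$ of $Q_{n-2\ell}$ whose remainders $W_1$ and $W_2$ have size polynomial in $n$. Since $2^\ell$ grows faster than any polynomial, we may translate $\cP_1$ so that $W_1$ avoids the projection of $U$ to the first factor. For the same reason we can greedily choose vectors $z_w \in Q_\ell$, for $w \in W_2$, so that the sets $W_1 + z_w$ are pairwise disjoint.

Use $\cP_1$ on every copy of the first factor, leaving $W_1 \times Q_\ell \times Q_{n-2\ell}$. Next use $\cP_2$ on the third factor, leaving $W_1 \times Q_\ell \times W_2$. Finally use $\cP_1 + z_w$ on each set $\{x\} \times Q_\ell \times \{w\}$ that is left. The remainder is
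\[
W' = \{(x,y,w) : x \in W_1,\ w \in W_2,\ y \in W_1+z_w\}.
\]
It has size at most $n^c$ for some $c = c(H)$, and $\deg W' \le 2\ell+1$ because $y$ determines $w$.

The set $U$ is covered by tiles from the first stage. Remove the tiles that meet $U$, and let $W''$ be their union, so $|W''| \le h|U|$. Consider a vertex $(x,y,w)$. All but $\ell$ of its neighbours have the form $(x,y',w')$. If such a neighbour lies in $W''$, then $x$ belongs to a tile $P \in \cP_1$, and $(x',y',w') \in U$ for some $x' \in P$. For each of the $h$ choices of $x'$, this happens for at most $\deg U$ neighbours. Hence $\deg W'' \le \ell + h\deg U$, and we may take $W = W' \cup W''$.
\end{proof}

Repeating a packing in a bounded number of new dimensions makes it very flexible. A \emph{column} of $Q_k \times Q_m$ is a set of the form $\{x\} \times Q_m$.

\begin{lem} \label{lem:extend}
Let $\Delta \ge 1$ and $m \ge h^4\Delta^2 + d$, and let $\cP$ be an $H$-packing of $Q_k$ with remainder $W$. Let $\cT$ be a family of pairwise disjoint tiles in $(Q_k \setminus W) \times Q_m$ that covers at most $\Delta$ vertices of each column. Then $\cT$ is contained in an $H$-packing of $Q_k \times Q_m$ with remainder $W \times Q_m$.
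\end{lem}

\begin{proof}
Suppose that $T$ and $T'$ are tiles, that $0 \in T'$, and that the sets $x+T'$ with $x \in T$ are $h$ distinct members of a packing. We may replace them by the tiles $T+y$ with $y \in T'$. This keeps the remainder and brings $T$ into the packing. We call it a \emph{switch at $T$}.

Call the vertices covered by $\cT$ \emph{marked}. For each pair of marked vertices in a common column, fix a coordinate in which they differ. For $T \in \cT$, let $X_T \ni 0$ be a copy of $X$ placed on $d$ coordinates of $Q_m$, none of which was fixed for a pair involving a vertex of $T$. The tiles $x+X_T$, where $x \in T \in \cT$, are then pairwise disjoint, and each lies in a column. We call them \emph{spikes}.

Let $P \in \cP$, and let $Y$ be the projection to $Q_m$ of the union of the spikes in $P \times Q_m$. Then $|Y| \le h^2\Delta$. Avoiding one distinguishing coordinate for each pair in $Y$, we find a copy $X_P \ni 0$ of $X$ in $Q_m$ such that the sets $y+X_P$ with $y \in Y$ are pairwise disjoint. Partition $P \times Q_m$ into the tiles $v+X_P$ with $v \in P \times Y$ and the tiles $P \times \{z\}$ with $z \notin Y+X_P$.

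Doing this for every $P$ gives a packing with remainder $W \times Q_m$. We can switch at every spike, using the translates of the relevant $X_P$. Different spikes use different members of the packing, so afterwards the packing contains all the spikes. Now switch at every $T \in \cT$, using the spikes $x+X_T$.
\end{proof}

\subsection{Separating the tiles}

Let $r$ be a positive even integer. Write $Q_{rd} = (Q_d)^r$, and let $X_j$ be the copy of $X$ in the $j$-th factor. For $0 \le j \le r$ let $\Lambda^{(j)} = \prod_{i \le j}(X_i - 1)$. This is the set of vertices whose first $j$ components lie in $X \setminus \{0\}$ and whose other components are $0$. Let $\Gamma$ be the union of these sets and let $\Lambda = \Lambda^{(r)}$. Every vertex of $\Lambda$ has weight at least $r$. As $\Lambda^{(j-1)}X_j = \Lambda^{(j-1)} + \Lambda^{(j)}$, we have
\begin{equation} \label{eq:tree}
\theta := 1-\Lambda = \sum_{j=1}^r (-1)^{j-1} \sum_{y \in \Lambda^{(j-1)}} \delta_y X_j.
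\end{equation}
In this signed sum of tiles, each vertex of $\Lambda \cup \{0\}$ lies in exactly one tile and every other vertex of $\Gamma$ lies in exactly two.

A \emph{random placement} in $Q_n$ is a linear map $\psi : Q_{rd} \to Q_n$ that sends the unit vectors to independent, uniformly random unit vectors. It is an embedding with probability $1 - O_r(1/n)$, and $\psi(y)$ is the end of a simple random walk of $|y|$ steps from $0$. For a walk of $j \ge 1$ steps from any vertex, and for any set $W$ and vertex $z$,
\begin{equation} \label{eq:walk}
\Pr(\text{the walk ends in } W) \le \frac{\deg W}{n}, \qquad \Pr(\text{the walk ends at } z) \le j!\,n^{-j/2}.
\end{equation}
For the first bound, condition on all steps but the last. For the second, note that the multiset of directions is determined by $z$ and at most $j/2$ cancelling pairs.

We use the following form of the Lov\'asz local lemma. Suppose that each of finitely many events is determined by at most four of a family of independent variables, and that for each variable the events depending on it have total probability at most $1/16$. Then with positive probability none of the events occurs. This follows from the general form \cite[Lemma 5.1.1]{AS} by giving each event a weight equal to twice its probability.

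\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The condition is clearly necessary, so suppose that $Q_n - U \in L_n$. We shall choose constants $C'$, $r$, $\Delta$, $m$ and $\eps$, in this order, and then take $n$ large.

Write $Q_n = Q_{n-m} \times Q_m$, and let a bar denote projection to the first factor. Then $\deg \bar U \le 2^m\eps n$. Lemma~\ref{lem:initial} gives a packing $\cP$ of $Q_{n-m}$ with a remainder $W \supseteq \bar U$ of polynomial size, such that
\[
\eta := \frac{\deg W}{n-m} \le h2^m\eps + o(1).
\]
Let $E = (W \times Q_m) \setminus U$. The complements of $U$ and of $W \times Q_m$ both lie in $L_n$, so $E \in L_n$. By Lemma~\ref{lem:cost} we can write
\[
E = \sum_{i \in I} \sigma_i T_i,
\]
with tiles $T_i$ and signs $\sigma_i$, where $|I| + |E| \le n^{C'}$. Since $2^m \le n$, the constant $C'$ depends only on $H$ and $C$. Choose an even $r > 2C'$, and let $\Delta = 4h|\Gamma|^2$ and $m = h^4\Delta^2+d$.

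It suffices to find two families $\cT^+$ and $\cT^-$, each consisting of pairwise disjoint tiles, such that
\begin{equation} \label{eq:goal}
E = \sum_{T \in \cT^+} T - \sum_{T \in \cT^-} T,
\end{equation}
and such that $\cT^-$ avoids $W \times Q_m$ and covers at most $\Delta$ vertices of each column. Indeed, Lemma~\ref{lem:extend} then extends $\cT^-$ to a packing with remainder $W \times Q_m$, and replacing $\cT^-$ by $\cT^+$ gives a packing with remainder $U$.

\medskip
\emph{A new expression for $E$.}
Call the elements of the disjoint union $I \cup E$ \emph{nodes}. For $x \in E$ set $T_x = \{x\}$ and $\sigma_x = -1$, so that the sum of $\sigma_i T_i$ over all nodes is zero. For each vertex $x$ we can thus match the positive nodes $i$ with $x \in T_i$ to the negative nodes $j$ with $x \in T_j$. Call the resulting triples $(x,i,j)$ \emph{links}. Each pair $(x,i)$ with $x \in T_i$ occurs in exactly one link.

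For each node $i$ take an independent random placement $\psi_i$ in $Q_{n-m} \times \{0\}$, and write $\Lambda_i = \psi_i(\Lambda)$ and $\theta_i = \psi_i(\theta) = 1-\Lambda_i$. We have
\[
\sum_{\text{links } (x,i,j)} \delta_x(\Lambda_i - \Lambda_j) = \sum_{i \in I}\sigma_i T_i\Lambda_i - \sum_{x \in E}\delta_x\Lambda_x
\]
and $\Lambda_i - \Lambda_j = \Lambda_i\theta_j - \Lambda_j\theta_i$. Therefore
\begin{equation} \label{eq:absorber}
E = \sum_{x \in E}\delta_x\theta_x + \sum_{i \in I}\sigma_i T_i\Lambda_i - \sum_{\text{links } (x,i,j)} \delta_x(\Lambda_i\theta_j - \Lambda_j\theta_i).
\end{equation}
Expand each $\Lambda_i$ as a sum of points and each $\theta_i$ by \eqref{eq:tree}. If all the $\psi_i$ are embeddings, the right-hand side becomes a signed sum of tiles. The vertices of these tiles are the vertices of $E$, each occurring once, and the values of the following formal expressions, which we call \emph{sites}:
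\begin{enumerate}[(a)]
\item $x + \psi_x(y)$, where $x \in E$ and $y \in \Gamma \setminus (\Lambda \cup \{0\})$;
\item $x + \psi_i(y)$, where $i$ is a node, $x \in T_i$ and $y \in \Lambda$;
\item $x + \psi_i(y) + \psi_j(z)$, where $(x,i,j)$ is a link, $y,z \in \Gamma \setminus \{0\}$, and at least one of $y,z$ is in $\Lambda$.
\end{enumerate}
Every site occurs exactly twice. A site of type (a) occurs twice in the first sum of \eqref{eq:absorber}. A site of type (b) occurs once in the first two sums, and once in the term of the link containing $(x,i)$. A site of type (c) occurs once in each of $\delta_x\Lambda_i\theta_j$ and $\delta_x\Lambda_j\theta_i$ if $y,z \in \Lambda$, and otherwise twice in one of them.

A site involves at most two nodes, and a node is involved in at most $2h|\Gamma|^2$ sites. So each site shares a node with at most $\Delta$ sites, itself included.

\medskip
\emph{Choosing the placements.}
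We claim that all of the following events can be avoided:
\begin{enumerate}[(1)]
\item for a node $i$, the map $\psi_i$ is not an embedding;
\item a given site lies in $W \times Q_m$;
\item two given distinct sites that share a node take the same value;
\item two given sites that share no node lie in the same column.
\end{enumerate}
Each event depends on at most four placements. An event of kind (1) has probability $O(1/n)$, and by \eqref{eq:walk} an event of kind (2) has probability at most $\eta$.

A site is determined by its base point $x$ and by the set of random steps that it uses. So if two distinct sites use the same steps, their values differ. If they do not, their difference is a fixed vector plus a walk of at least one step. Hence an event of kind (3) has probability at most $1/(n-m)$.

For kind (4), fix one site and sum over the other. If at least one of the two is of type (b) or (c), their difference involves a walk of between $r$ and $4rd$ steps. By \eqref{eq:walk} these pairs contribute $O(n^{C'-r/2}) = o(1)$. Suppose next that the fixed site is $x+\psi_x(y)$ and the other is $x'+\psi_{x'}(y')$, both of type (a). The probability of the event is the probability that a walk of $|y|+|y'|$ steps from $\bar x$ ends at $\bar x'$. As $x'$ ranges over $E$, the vertex $\bar x'$ stays in $W$ and takes each value at most $2^m$ times. So these pairs contribute at most $|\Gamma|2^m\eta$.

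Altogether, the events that depend on a given $\psi_i$ have total probability at most
\[
\Delta(1+|\Gamma|2^m)\eta + o(1).
\]
This is less than $1/16$ if $\eps$ is small enough, and the local lemma proves the claim.

\medskip
Fix placements that avoid all the events. Then the sites are distinct vertices outside $W \times Q_m$, and each column contains at most $\Delta$ of them. In the expansion of \eqref{eq:absorber}, every vertex of $E$ lies in one tile and every site lies in two. As the sum equals $E$, the tile through a vertex of $E$ is positive, and the two tiles through a site have opposite signs. So the positive tiles are pairwise disjoint, and the negative tiles are pairwise disjoint and cover exactly the sites. This gives \eqref{eq:goal} with the required properties.
\end{proof}

\section{Constructing small remainders} \label{sec:upper}

Here we prove Theorem~\ref{thm:blowup} and the upper bounds in Theorem~\ref{thm:grids}. From now on $h = 2^\alpha q$ with $q \ge 3$ odd, $s = s(H)$ and $t = \lfloor s/2 \rfloor$. In this section congruences are modulo $q$ unless stated otherwise, and dividing a function by an integer coprime to $q$ means multiplying it by an inverse modulo $q$. Implied constants depend only on $H$ and on any subscripts. We write
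\[
f \sim g \quad \text{if} \quad \wh f(S) \equiv \wh g(S) \text{ for all } |S| \le s.
\]

\subsection{A sufficient condition for divisibility}

We begin by describing the copies of a grid.

\begin{obs} \label{obs:grid}
Let $H = (P_l)^k \times Q_\kappa$, where $k \ge 1$, $\kappa \ge 0$ and $l$ is not a power of $2$. Then $s(H) = k-1$, and $\wh T(S) = 0$ for every tile $T \subseteq Q_n$ and every $S$ with $|S| > n-\kappa$.
\end{obs}

\begin{proof}
In a $4$-cycle of $Q_n$, opposite edges have the same direction and adjacent edges do not. So in a copy of $H$, all edges that come from one edge of one factor are parallel, and different factors use different directions. Thus every tile is a translate of a product $Y_1 \cdots Y_k\,\omega_D$, where the $Y_i$ are paths on $l$ vertices, $|D| = \kappa$, and no two factors share a direction.

If $|S| > n-\kappa$ then $S$ meets $D$, so $\wh{\omega_D}(S) = 0$. If $|S| < k$ then $S$ misses the directions of some $Y_i$, so $l \mid \wh T(S)$. Hence $s(H) \ge k-1$. Finally, if every $Y_i$ is a geodesic, then fixing the first direction of each $Y_i$ gives a subcube of co-dimension $k$ that meets the tile in $2^\kappa$ vertices. Hence $s(H) < k$.
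\end{proof}

\begin{lem} \label{lem:lattice}
There is $\kappa = \kappa(H)$ such that the following holds for large $n$. Let $I_n$ be the ideal of $R_n$ spanned by the $\kappa$-dimensional subcubes. If $f \in I_n$ and $f \sim 0$, then $f \in L_n$. When $H = (P_l)^k \times Q_\kappa$ with $l \ge 3$ odd, this value of $\kappa$ may be used.
\end{lem}

\begin{proof}
It suffices to find, for each prime $p$, an integer $M$ coprime to $p$ with $Mf \in L_n$. For general $H$ we take $\kappa = (\alpha+1)d$.

Let $p = 2$. (This case is close to the lemma of Gruslys \cite{Gruslys} on $(1 \bmod 2^\alpha)$-partitions.) Work in $R_d$ modulo $2$, where $(1+\delta_{e_i})^2 = 0$. Starting from $X$, multiply by factors $1+\delta_{e_i}$ for as long as the product can be kept non-zero. We end with a non-zero function that is invariant under all translations, and this must be $\omega_{[d]}$. Hence $\omega_D \in L_n + 2R_n$ whenever $|D| = d$. Also $h\omega_D \in L_n$, since $X\omega_{[d]} = h\omega_{[d]}$. For pairwise disjoint $d$-sets $D_0, \dots, D_\alpha$ we obtain
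\[
q\,\omega_{D_0}\omega_{D_1}\cdots\omega_{D_\alpha} \in q\,\omega_{D_0}(L_n + 2^\alpha R_n) \subseteq L_n.
\]
So $qI_n \subseteq L_n$.

Let $p$ be odd. By \eqref{eq:fourier} it is enough to find, for each $S$ with $\wh f(S) \ne 0$, a tile $T$ such that $\wh T(S)$ divides $M\wh f(S)$ for some $M$ coprime to $p$. Since $f \in I_n$, any such $S$ has $|S| \le n-\kappa$. If $|S| \le s$, place $X$ on coordinates outside $S$. Then $\wh T(S) = h$, which divides $2^\alpha \wh f(S)$. Suppose that $|S| > s$. By the definition of $s$ there are a tile $X_p$ and a set $S_p$ with $|S_p| \le s+1$ and $p \nmid \wh{X_p}(S_p)$. For $p \nmid q$ we can take $X_p = X$ and $S_p = \emptyset$, so we may assume that $X_p \subseteq Q_d$ and $S_p \subseteq [d]$ for all $p$. Place $X_p$ so that $S_p$ goes into $S$ and its other coordinates go outside $S$. Then $p \nmid \wh T(S)$, as required.

Now let $H = (P_l)^k \times Q_\kappa$ with $l$ odd. Two steps change. For $p=2$, let $|D| = \kappa$ and take a tile $Y\omega_D$ with $|Y| = l^k$. Since $Y^2 \in 1+2R_n$, multiplication by $Y^2$ has odd determinant. So $YR_n$ contains an odd integer $M$, and $M\omega_D \in L_n$. For odd $p$ and $k \le |S| \le n-\kappa$, we find a tile with $\wh T(S) = \pm2^\kappa$ as follows. Choose $D$ outside $S$, and use $k$ geodesics with disjoint sets of directions outside $D$. If $|S| \ge kl$, take all their directions in $S$. Otherwise give each geodesic exactly one direction in $S$, on an edge that splits it into $(l+1)/2$ and $(l-1)/2$ vertices. In both cases each geodesic contributes a factor $\pm1$.
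\end{proof}

We keep this meaning of $\kappa$ and $I_n$. Note that $I_n = R_n$ for the graphs in Theorem~\ref{thm:grids}. The next corollary allows us to work with approximate solutions.

\begin{cor} \label{cor:repair}
Let $n$ be large, and let $U \subseteq Q_n$, $F \in I_n$ and $G \in R_n$ satisfy
\[
F-U \in L_n, \qquad F+G \sim Q_n, \qquad \deg U \le \sqrt n, \qquad |U| + |\supp G| \le n^{t+1}.
\]
Then $u(n,H) \le |U| + O(|\supp G|)$.
\end{cor}

\begin{proof}
Take pairwise disjoint $\kappa$-sets $D_0, \dots, D_s$ and let $Y = 1 - \prod_{i=0}^s (1 - \omega_{D_i}/2^\kappa)$. A set of size at most $s$ misses some $D_i$, so $Y \sim 1$. Moreover, $GY$ is an integer combination of $O(|\supp G|)$ subcubes of dimension $\kappa$. Reducing the coefficients modulo $q$ gives a non-negative $G' \in I_n$ with $G' \sim G$ and $\|G'\| = O(|\supp G|)$. By Lemma~\ref{lem:lattice} we have $Q_n - F - G' \in L_n$, and so $Q_n - U - G' \in L_n$.

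We now turn $U+G'$ into a sparse set. Use \eqref{eq:tree} with $r = 2t+8$. Write $G'$ as a sum of $\|G'\|$ terms $\delta_x$, and replace these one at a time by sets $x+\psi(\Lambda)$, where $\psi$ is a linear embedding. Each replacement changes the function by an element of $L_n$. We require the new set to be at distance at least $3$ from $U$ and from all the earlier sets. This forbids $O(n^{t+3})$ vertices, so by \eqref{eq:walk} a random placement $\psi$ works with probability $1-O(1/n)$.

We obtain a set $U'$ with $Q_n - U' \in L_n$, with $|U'| = |U| + O(|\supp G|) \le n^{t+2}$, and with $\deg U' \le \max\{\deg U, |\Lambda|\} \le \sqrt n$. By Theorem~\ref{thm:criterion}, $U'$ is the remainder of a packing.
\end{proof}

\subsection{Orthogonal arrays modulo $q$}

The next lemma uses standard modular Hadamard matrices, which go back to Marrero and Butson (see \cite[Section 2]{LS}).

\begin{lem} \label{lem:hadamard}
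Let $n \ge 1$, let $w$ be large in terms of $n$ and $q$, and let $\lambda$ be a power of $2$. There is a set $A \subseteq Q_w$ such that
\begin{enumerate}[(i)]
\item $|A| = w + O_n(1)$ and $|A| \equiv \lambda$;
\item $\wh A(S) \equiv 0$ whenever $|S| \in \{1,2\}$;
\item any two distinct points of $A$ agree in at least six coordinates and differ in at least six;
\item some commutative ring of order $|A|$ has $n$ elements whose pairwise differences are invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta \ge 2$ be least such that $2^\beta \ge n$ and $2^{\beta+2} \equiv \lambda$. Let $b$ be the least odd integer that exceeds $w/2^\beta$ and is congruent to $4$ modulo the odd part of $q \cdot n!$. Then $a = 2^\beta b$ satisfies $a = w+O_n(1)$ and $a \equiv \lambda$. All prime factors of $b$ exceed $n$, so the ring $\F_{2^\beta} \times \Z/b\Z$ is as in (iv).

Consider the $b \times b$ matrix with $-1$ on the diagonal and $1$ elsewhere. Any two of its columns have inner product $b-4 \equiv 0$. Take its Kronecker product with a Hadamard matrix of order $2^\beta$. The columns of the product are pairwise orthogonal modulo $q$, and they fall into $b$ groups of size $2^\beta$. Two distinct rows differ either in exactly half of the columns or in exactly two whole groups.

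Change the signs of some rows so that the first column has all entries $1$. For each pair of rows, this preserves or interchanges the agreements and the differences. Then delete $a-w$ columns, including the first, with at most one from each group. Let $A$ be the set of rows, reading $1$ as $0$ and $-1$ as $1$. Orthogonality gives (ii), and (iii) holds because $2^{\beta+1}-2 \ge 6$. In particular $|A| = a$.
\end{proof}

We also need the arrays that come from BCH codes \cite{ABI} (see also \cite[Chapter 16]{AS}). For all $w \ge 1$ and $j \ge 0$ there is a multiset in $Q_w$, whose size is a power of $2$ and at most $2(2w)^j$, in which any set of at most $2j+1$ coordinates is uniformly distributed.

Fix $n > t$ and let $N$ be large in terms of $n$. Partition $[N]$ into blocks $B_1, \dots, B_n$ whose sizes lie between $w-2$ and $w$ for some $w$, so that $w = N/n+O(1)$. Let $v_i$ be the vertex with support $B_i$. Take $A$ from Lemma~\ref{lem:hadamard} with $\lambda = 1$, and put $a = |A|$. Deleting at most two coordinates from $A$ gives a set $A_i$ of size $a$ in the subcube spanned by $B_i$. Define
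\[
\mu_{i,0} = (1+\delta_{v_i})/2, \qquad \mu_{i,1} = \mu_{i,0}A_i/a.
\]
For $2 \le j \le t$, let $\mu_{i,j}$ be the BCH array on $B_i$ with parameter $j$, divided by its size. In every case $\mu_{i,j}$ is supported on $O(w^j)$ vertices, and
\[
\wh{\mu_{i,j}}(S) \equiv
\begin{cases}
1 & \text{if } S \cap B_i = \emptyset, \\
0 & \text{if } 1 \le |S \cap B_i| \le 2j+1.
\end{cases}
\]

We combine these functions by a telescoping expansion, as in Smolyak's quadrature formulas \cite{Smolyak}. Let $\nu_{i,0} = \mu_{i,0}$ and $\nu_{i,j} = \mu_{i,j} - \mu_{i,j-1}$ for $j \ge 1$. For $\bj = (j_1, \dots, j_n)$ write $\nu_\bj = \prod_i \nu_{i,j_i}$ and $|\bj| = \sum_i j_i$. If $\bj$ is the indicator vector of $J \subseteq [n]$, we write $\nu_J$ for $\nu_\bj$. Call a function \emph{small} if its support has size $O(N^t/n)$ once $N$ is large in terms of $n$. The implied constant here must not depend on $n$, but a support of size $O_n(N^{t-1})$ qualifies.

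\begin{lem} \label{lem:expansion}
There are small functions $G_1$ and $G_2$ such that
\[
Q_N \sim 2^N\sum_{|J| = t}\nu_J + G_1 \qquad \text{and} \qquad \prod_{i=1}^n \mu_{i,1} \sim \sum_{|J| = t}\nu_J + G_2.
\]
\end{lem}

\begin{proof}
We have $Q_N \sim 2^N\prod_i \mu_{i,t} = 2^N\sum_{\bj \in \{0,\dots,t\}^n}\nu_\bj$ and $\prod_i \mu_{i,1} = \sum_{\bj \in \{0,1\}^n}\nu_\bj$. Note that $\wh{\nu_{i,j}}(S) \equiv 0$ unless $|S \cap B_i| \ge 2j$. Since $s \le 2t+1$, it follows that $\nu_\bj \sim 0$ when $|\bj| > t$. The terms with $|\bj| < t$ have total support $O_n(N^{t-1})$.

It remains to deal with the $O(n^{t-1})$ terms in which $|\bj| = t$ and some $j_i \ge 2$. In such a term, replace the product of the factors with $j_i = 0$ by $(1+\delta_v)/2$, where $v = \sum_{i : j_i = 0} v_i$. If $|S| \le 2t+1$ and the transforms of the other factors do not vanish at $S$, then $S$ has at most one element in the support of $v$. For such $S$ the replacement makes no difference. So $\nu_\bj$ is equivalent to a function with support $O(w^t)$, and these functions have total support $O(n^{t-1}w^t) = O(N^t/n)$.
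\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $n > \max\{t,\kappa\}$ and let $N \equiv n \pmod{\varphi(h)}$ be large. Since $\varphi(h)$ is even and divisible by $\varphi(q)$, the difference $N-n$ is even and $2^N \equiv 2^n$. We may therefore choose all the blocks $B_i$ to have odd size. Then $\pi(x) = \sum_i x_iv_i$ is a stretching from $Q_n$ to $Q_N$.

We use the polynomial construction of Bush \cite{Bush}. Identify each $A_i$ with the ring from Lemma~\ref{lem:hadamard}(iv), and let $\xi_1, \dots, \xi_n$ be elements with invertible differences. For each polynomial $g$ of degree less than $t$ over this ring (only $g=0$ if $t=0$), take the vertex of $Q_N$ whose restriction to $B_i$ is $g(\xi_i) \in A_i$ for all $i$. Let $\Sigma$ be the set of these vertices. By Lagrange interpolation, $|\Sigma| = a^t$, and the restrictions of a random element of $\Sigma$ to any $t$ blocks are independent and uniform on the corresponding sets $A_i$.

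Let $U_0$ be the remainder of a largest packing of $Q_n$, and define
\[
U = \Sigma\,\pi(U_0), \qquad F = \Sigma\,\pi(Q_n).
\]
By Lemma~\ref{lem:stretch}, $F \in I_N$ and $F-U \in L_N$. Consider $z+\pi(x)$ and $z'+\pi(x')$ for distinct pairs $(z,x), (z',x') \in \Sigma \times U_0$. If $z = z'$, they differ in a whole block. Otherwise, by Lemma~\ref{lem:hadamard}(iii), they differ in at least four coordinates of any block on which $z$ and $z'$ differ. So $U$ is a set of size $a^tu(n,H)$, and $\deg U \le 1$.

The transform of $\pi(Q_n) = \prod_i(1+\delta_{v_i})$ vanishes at $S$ unless every $|S \cap B_i|$ is even. A set of this kind with $|S| \le 2t+1$ meets at most $t$ blocks, so $\wh\Sigma(S) = a^t\prod_i (\wh{A_i}(S)/a)$. As $2^na^t \equiv 2^N$, it follows that $F \sim 2^N\prod_i\mu_{i,1}$. By Lemma~\ref{lem:expansion}, $F+G \sim Q_N$ for the small function $G = G_1 - 2^NG_2$. Corollary~\ref{cor:repair} now gives
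\[
u(N,H) \le \big(N/n + O_n(1)\big)^t\,u(n,H) + O(N^t/n).
\]
Divide by $N^t$ and let $N \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
Let $H = (P_l)^{2t+\gamma}$ with $\gamma \in \{1,2\}$. By Observation~\ref{obs:grid} we have $s = 2t+\gamma-1$, so the lower bounds follow from Theorem~\ref{thm:lower}. For the upper bounds we work in $Q_N$. Since $I_N = R_N$, we may apply Corollary~\ref{cor:repair} with $F = U$. Let $\mathbf 1$ be the all-ones vertex. Put $Z = 1$ if $\gamma = 1$, and $Z = 1+\delta_{\mathbf 1}$ if $\gamma = 2$.

Suppose first that $t=1$. By Lemma~\ref{lem:hadamard} there is $A \subseteq Q_N$ with $|A| = N+O(1)$ and $\gamma|A| \equiv 2^N$, satisfying (ii) and (iii). Then $U = ZA$ is a set with $\deg U \le 1$ and $U \sim Q_N$. So $u(N,H) \le \gamma N+O(1)$.

For general $t$, fix $n > t$ and take blocks $B_1, \dots, B_n$ as above. For each $t$-set $J \subseteq [n]$, use Lemma~\ref{lem:hadamard} to choose sets $A_{i,J}$ in the subcubes spanned by the $B_i$, $i \in J$, such that $\gamma\prod_{i \in J}|A_{i,J}| \equiv 2^N$. We claim that
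\begin{equation} \label{eq:top}
\nu_J \sim \frac{Z}{\gamma}\prod_{i \in J}\left(\frac{A_{i,J}}{|A_{i,J}|} - \mu_{i,0}\right).
\end{equation}
On both sides, the transform of the factor indexed by $i \in J$ is congruent to $0$ if $|S \cap B_i| \le 1$ and to $-1$ if $|S \cap B_i| = 2$. So for $|S| \le 2t$ both sides vanish unless $S$ consists of two elements from each block indexed by $J$, and then both are congruent to $(-1)^t$. The case $|S| = 2t+1$ arises only if $\gamma = 2$. Then $\wh Z(S) = 0$, and $\wh{\nu_J}(S) \equiv 0$ because $\nu_J$ is a multiple of $\prod_i\mu_{i,0}$. This proves \eqref{eq:top}.

Let $U_J = Z\prod_{i \in J}A_{i,J}$. This is a set of size $\gamma(N/n+O_n(1))^t$ with $\deg U_J \le 1$. Expanding \eqref{eq:top} shows that $2^N\nu_J$ is equivalent to $U_J$ plus a function with support $O_n(N^{t-1})$. If $J \ne J'$, then a vertex of $U_J \cap U_{J'}$ is constant on a block indexed by $J \setminus J'$, so there are $O(N^{t-1})$ such vertices. By Lemma~\ref{lem:expansion}, the union $U$ of the sets $U_J$ therefore satisfies $U+G \sim Q_N$ for some small $G$. Also $\deg U \le \binom nt$. Corollary~\ref{cor:repair} gives
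\[
\limsup_{N \to \infty}\frac{u(N,H)}{N^t} \le \frac{\gamma}{n^t}\binom nt + O(1/n) \le \frac{\gamma}{t!} + O(1/n),
\]
and $n$ may be taken arbitrarily large.
\end{proof}

\section{Lower bounds on the size of the remainder} \label{sec:lower}

We now prove Theorem~\ref{thm:lower} and Proposition~\ref{prop:parity}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p$ be an odd prime as in the definition of $s = s(H)$, and let $U$ be the remainder of a packing. For $|S| \le s$ we have $\wh U(S) \equiv \wh{Q_n}(S) \pmod p$, and $\wh{Q_n}(S)$ equals $2^n$ if $S = \emptyset$ and $0$ otherwise. Consider the restrictions to $U$ of the functions $\chi_S$ with $|S| \le t$, as vectors in $\F_p^U$. The inner product of $\chi_S$ and $\chi_{S'}$ is $\wh U(S \triangle S')$, so their Gram matrix is $2^n$ times the identity. Hence they are linearly independent, and $|U| \ge \sum_{i \le t}\binom ni$.

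If $s = 2t+1$, split $U$ into $U_0$ and $U_1$ according to the last coordinate. For $S \subseteq [n-1]$ we have $2\wh{U_b}(S) = \wh U(S) + (-1)^b\,\wh U(S \cup \{n\})$. So the same argument applies to each $U_b$, with the sets $S \subseteq [n-1]$ of size at most $t$, and gives $|U_b| \ge \sum_{i \le t}\binom{n-1}{i}$.
\end{proof}

For Proposition~\ref{prop:parity} we need an analogue of Kneser's theorem for linear codes. For a subspace $V$ of $\F_p^m$, let $V^{*2}$ be the span of the coordinatewise products $v * v'$ with $v,v' \in V$, and let $\St(V) = \{x \in \F_p^m : x * V \subseteq V\}$. The latter is an algebra containing the all-ones vector, so it has a basis consisting of the indicator vectors of the parts of a partition of $[m]$.

\begin{thm}[Mirandola and Z\'emor {\cite[Theorem 3.3]{MZ}}] \label{thm:kneser}
Every non-zero subspace $V$ of $\F_p^m$ satisfies $\dim V^{*2} \ge 2\dim V - \dim\St(V^{*2})$.
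\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Here $s=3$ and $q = 81$, and we may take $\kappa = 3$.

Let $n \ge 4$ be even and let $U$ be the remainder of a packing. By Observation~\ref{obs:grid}, $3 \mid \wh U(S)$ if $1 \le |S| \le 3$ or $|S| \ge n-2$. Let $V \subseteq \F_3^U$ be spanned by the restrictions of $\chi_{\{1\}}, \dots, \chi_{\{n\}}$. As in the previous proof, $\dim V = n$. The space $V^{*2}$ is spanned by the restrictions of the $\chi_S$ with $|S| \in \{0,2\}$, so it is orthogonal to $V$ and to $\chi_{[n]}$. It contains the all-ones vector, and therefore it contains $\St(V^{*2})$.

Consider a part of the partition of $U$ given by $\St(V^{*2})$. Its indicator vector is orthogonal to $V$. So the part is not a single vertex, and if it has two vertices then they are antipodal. But $n$ is even, so an antipodal pair is not orthogonal to $\chi_{[n]}$. Hence every part has at least three vertices, and Theorem~\ref{thm:kneser} gives
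\[
|U| \ge \dim V + \dim V^{*2} \ge 3n - |U|/3.
\]
Thus $|U| \ge 9n/4$.

Now let $n = 2^b-1$, where $b \equiv 2 \pmod{54}$ is large. Index the coordinates by the non-zero vectors of $\F_2^b$, and let $U \subseteq Q_n$ consist of the restrictions of the affine functions $\F_2^b \to \F_2$. Then $|U| = 2^{b+1} = 2n+2$ and $\deg U \le 1$. We have $\wh U(S) = 0$ unless $|S|$ is even and the vectors in $S$ sum to zero. In particular $\wh U(S) = 0$ if $1 \le |S| \le 3$ or $|S| \ge n-2$. Also $n \equiv 3 \equiv b+1 \pmod{54}$, so $|U| \equiv 2^n \pmod{81}$. Thus $U \sim Q_n$.

Expand $U$ in the basis $(\omega_D)$. If $D$ is a minimal set with a non-zero coefficient, then $\wh U([n] \setminus D) \ne 0$, so $|D| \ge 3$. Hence $U \in I_n$. Corollary~\ref{cor:repair}, with $F = U$ and $G = 0$, shows that $u(n,H) \le 2n+2$.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

We have worked with induced copies, but the proofs of Theorems~\ref{thm:main} and~\ref{thm:criterion} use only that the family of tiles is closed under embeddings and satisfies Theorem~\ref{thm:GL}. They therefore apply equally to copies that need not be induced, with the strength defined in terms of all copies. The proof of Observation~\ref{obs:grid} covers such copies, so Theorem~\ref{thm:grids} holds for them unchanged.

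Theorem~\ref{thm:main} gives the exponent for every $H$, but in general it does not give the values of the limits. Proposition~\ref{prop:parity} shows that they can exceed the constants in Theorem~\ref{thm:lower}. In that example the excess comes from the conditions on $\wh U(S)$ for sets $S$ that contain almost all coordinates.

\begin{qn}
Is there a formula for the limits in Theorem~\ref{thm:main}? In particular, what are they for $H = (P_3)^4 \times Q_3$ and even $n$?
\end{qn}

Some bound on $\deg U$ is needed in Theorem~\ref{thm:criterion}, since otherwise $U$ could surround a vertex. On the other hand, the polynomial bound on $|U|$ may be much stronger than necessary.

\begin{qn}
Does Theorem~\ref{thm:criterion} remain true, for some $\eps = \eps(H) > 0$, if the condition $|U| \le n^C$ is replaced by $|U| \le 2^{\eps n}$?
\end{qn}

\end{document}
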